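\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vTev}{\operatorname{vTev}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mbar}{\overline{M}}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{MainA}{Theorem \ref{CI}}
\newtheorem*{MainC}{Theorem \ref{threefold}}
\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ex}[dfn]{Example}

\begin{document}
\title[Enumerativity of Tevelev degrees]{Enumerativity of Tevelev degrees for Fano complete intersections and Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the fixed-domain Gromov--Witten invariants of every smooth complete intersection whose index exceeds half its dimension are enumerative in large degree, in every genus.
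For hypersurfaces this range is optimal, and it confirms an expectation of Beheshti, Lehmann, Lian, Riedl, Starr, and Tanimoto.
We also characterize the smooth Fano threefolds with this property.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\CC$.
Let $X$ be a smooth Fano variety of dimension $r$.
Fix a general pointed curve $(C,q_{1},\dots,q_{m})$ of genus $g$ with $2g-2+m>0$, and general points $x_{1},\dots,x_{m}\in X$.
We want to count the morphisms $f\colon C\rightarrow X$ of a class $\beta\in H_{2}(X,\mathbb{Z})$ with $f(q_{j})=x_{j}$ for all $j$.
A finite answer is expected when
\begin{equation}\label{balance}
-K_{X}\cdot\beta=r(m+g-1).
\end{equation}
Gromov--Witten theory provides a virtual answer, namely the virtual degree of
\[\tau\colon \Mbar_{g,m}(X,\beta)\rightarrow \Mbar_{g,m}\times X^{m}.\]
This fixed-domain invariant is called the virtual Tevelev degree and is written $\vTev^{X}_{g,m,\beta}$.
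It is determined by the small quantum cohomology ring, and it has been studied for complete intersections in \cite{BP} and \cite{Cela}.
However, it may receive contributions from stable maps with reducible domains.

Following \cite{BLLRST}, we call $\vTev^{X}_{g,m,\beta}$ \emph{enumerative} if the general fiber of $\tau$ is finite and reduced, possibly empty, and consists of maps with smooth domains.
It then equals the actual number of morphisms.
We say that $X$ satisfies \emph{asymptotic enumerativity} in genus $g$ if this holds for all sufficiently large $m$ and all $\beta$ satisfying \eqref{balance}.
As in \cite{LP}, we do not require $\beta$ to be nef.

Lian and Pandharipande asked which varieties have enumerative Tevelev degrees in large degree, and speculated that all Fano varieties do \cite[Question 8, Speculation 12]{LP}.
They proved this for homogeneous varieties, and for smooth hypersurfaces of degree $d$ in $\PP^{n}$ with $n-1>(d+1)(d-2)$.
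Beheshti, Lehmann, Lian, Riedl, Starr, and Tanimoto \cite{BLLRST} found counterexamples, among them Fermat hypersurfaces of large degree.
They also proved asymptotic enumerativity for general hypersurfaces with $d\le n-2$, for all smooth hypersurfaces with $d\le (n+3)/3$, and for Fano threefolds with no surface covered by $-K_{X}$-lines.
They expected the bound $(n+3)/3$ to be replaceable by $(n+1)/2$, and noted that their method would need an open conjecture on non-free lines.
Already the case of cubic fourfolds was left open \cite[Example 1.10]{BLLRST}.

\subsection*{Main results}
We prove this expectation in a larger range, in any codimension, and with an explicit bound on $m$.

\begin{thm}[\S 4]\label{CI}
Let $X\subset\PP^{n}$ be a smooth complete intersection of dimension $r\ge3$ and type $(d_{1},\dots,d_{c})$, where $c\ge1$ and $d_{l}\ge2$. Let $\iota=n+1-\sum d_{l}$ be its index.
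\begin{enumerate}[(1)]
\item If $2\iota>r$, then $\vTev^{X}_{g,m,\beta}$ is enumerative whenever $m>2(r+2)g$.
\item If $2\iota\ge r$, then $\vTev^{X}_{0,m,\beta}$ is enumerative for every $m\ge3$.
\end{enumerate}
\end{thm}

The conditions on the index are sharp whenever $c<\iota$; see Proposition \ref{sharp}.
For hypersurfaces we obtain the exact range in each genus.

\begin{thm}[\S 4]\label{hypersurface}
Let $n\ge4$ and $2\le d\le n$.
Every smooth hypersurface of degree $d$ in $\PP^{n}$ satisfies asymptotic enumerativity in genus $g$ if and only if one of the following holds:
\begin{itemize}
\item $2d\le n+2$,
\item $g=0$ and $2d=n+3$,
\item $g=0$ and $d=n=4$.
\end{itemize}
\end{thm}

The ``only if'' part follows from \cite[Proposition 1.7]{BLLRST}.
The range $2d\le n+2$ is exactly the range of the formula of Buch and Pandharipande \cite[Theorem 1.5]{BP}.
Thus, for $d\ge3$, $2d\le n+2$ and $m>2(n+1)g$, the actual number of morphisms is
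\[((d-1)!)^{m}\,(n+1-d)^{g}\,d^{\,(e-m)d-g+1},\]
where $e$ is the degree of $\beta$ in $\PP^{n}$.

Our last theorem answers the question in dimension three.
On a Fano threefold $X$, a \emph{line} or a \emph{conic} means a rational curve of anticanonical degree $1$ or $2$.
We call an irreducible surface $Y\subset X$
\begin{itemize}
\item a \emph{cone} if it is a union of lines through one point,
\item a \emph{plane} or a \emph{quadric} if the normalization of $(Y,-K_{X}|_{Y})$ is $(\PP^{2},\mathcal{O}(1))$ or $(\PP^{1}\times\PP^{1},\mathcal{O}(1,1))$, respectively,
\item \emph{reached by conics} if a general point of $X$ lies on a conic meeting $Y$.
\end{itemize}
In particular, a plane is a cone.

\begin{thm}[\S 5]\label{threefold}
Let $X$ be a smooth Fano threefold.
\begin{enumerate}[(1)]
\item If no plane in $X$ is reached by conics, then $\vTev^{X}_{0,m,\beta}$ is enumerative for every $m\ge3$. Otherwise asymptotic enumerativity fails in genus $0$.
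\item For $g\ge1$, asymptotic enumerativity holds in genus $g$ if and only if no cone and no quadric in $X$ is reached by conics.
\end{enumerate}
\end{thm}

The main step towards Theorem \ref{CI} is a bound for the dimension of $\Hom(C,X)$.
We obtain it by degenerating this space into a variety of chains of lines.
Such a chain can be built from either end, and we average the two resulting dimension counts.
It then suffices to bound a sum of two fiber dimensions for each family of lines, and the conjecture on non-free lines is not needed.
We do not treat arbitrary Fano varieties of large index, or general hypersurfaces of degree $n-1$ and $n$ beyond the cases covered above.

\subsection*{Outline}
Section 2 sets up the dimension count for reducible stable maps and recalls the facts on $a$-invariants that we need.
Section 3 bounds the dimension of spaces of maps to a complete intersection.
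Theorems \ref{CI} and \ref{hypersurface} are proved in Section 4, and Theorem \ref{threefold} in Section 5.

\section{Preliminaries}
In this section $X$ is a smooth Fano variety of dimension $r$.
Unless stated otherwise, the degree of a curve or of a map is its anticanonical degree.

\subsection{Free rational curves}
A non-constant map $f\colon\PP^{1}\rightarrow X$ is \emph{free} if $f^{*}T_{X}$ is globally generated.
A free map has degree at least $2$.
For each $\delta$, the non-free maps of degree at most $\delta$ have their images in a proper closed subset of $X$ \cite[II.3.11]{Kollar}.
Let $s(X)$ be the least degree of a free rational curve, and let $t(X)$ be the least degree of any rational curve.

\begin{lem}\label{sweep}
Let $y\in X$. The points joined to $y$ by a chain of $k$ free rational curves of total degree $\delta$ form a set of dimension at most $\delta-k$.
\end{lem}
\begin{proof}
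The free maps $f$ of degree $\delta$ with $f(0)=y$ form a space of dimension $h^{0}(f^{*}T_{X}(-1))=\delta$.
Rescaling $\PP^{1}$ acts on this space with finite stabilizers and does not change $f(\infty)$.
This proves the case $k=1$, and the general case follows by induction.
\end{proof}

\begin{lem}\label{bundle}
Let $E$ be a vector bundle of rank $k$ on a smooth projective curve $C$ of genus $g$.
\begin{enumerate}[(1)]
\item If $E$ is generically globally generated, then $h^{1}(E)\le kg$ and $h^{0}(E)\le\deg E+k$.
\item If $H^{0}(E)$ surjects onto the direct sum of the fibers of $E$ at $g+1$ distinct points, then $h^{1}(E)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), use a map $\mathcal{O}_{C}^{k}\rightarrow E$ with torsion cokernel and Riemann--Roch.
In (2), every quotient line bundle of $E$ has at least $g+1$ independent sections, so it does not embed in $\omega_{C}$.
Hence $\Hom(E,\omega_{C})=0$.
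\end{proof}

\subsection{Families of combs}
Fix $(g,m,\beta)$ satisfying \eqref{balance}, and a smooth pointed curve $(C,q_{1},\dots,q_{m})$ of genus $g$.
Consider a stable map of class $\beta$ whose pointed domain stabilizes to this curve.
The domain is $C$ with trees of rational curves attached, each of positive degree.
We call the restriction $f\colon C\rightarrow X$ the \emph{spine}.
The $j$-th marking is either $q_{j}$ itself, or lies on a tree attached at $q_{j}$, called the $j$-th \emph{tail}.
We write $x_{j}$ for the image of the marking, and $y_{j}=f(q_{j})$.
The \emph{path} of a tail is the sequence of non-contracted components on the shortest chain leading from $C$ to its marking.

\begin{dfn}
A \emph{dominant family of combs} is a family of such stable maps over an irreducible variety $N$, with constant dual graph and constant degrees of components, such that $(x_{1},\dots,x_{m})\colon N\rightarrow X^{m}$ is dominant.
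\end{dfn}

To such a family we attach the following data.
\begin{itemize}
\item $\delta_{0}$ is the degree of the spine, and $\delta_{j}$ is the degree of the $j$-th tail, with $\delta_{j}=0$ if there is none. The total degree of the unmarked trees is $u$.
\item $M\subset\Hom(C,X)$ is the closure of the set of spines, with its reduced structure.
\item $E\subset f^{*}T_{X}$ is the subsheaf generated by $T_{f}M\subset H^{0}(f^{*}T_{X})$, for a general $f\in M$.
\item $w_{j}=\dim\overline{(y_{j},x_{j})(N)}-\dim\overline{y_{j}(N)}$ is the number of parameters on which $x_{j}$ depends once $y_{j}$ is fixed.
\end{itemize}
We have $w_{j}\le r$, and $w_{j}=0$ if $\delta_{j}=0$.
By \eqref{balance},
\begin{equation}\label{degree}
\delta_{0}+\sum_{j=1}^{m}\delta_{j}+u=r(m+g-1).
\end{equation}
For $I\subset\{1,\dots,m\}$ put $y_{I}=(y_{j})_{j\in I}$.
Since $(x_{j})_{j\in I}$ is dominant, counting transcendence degrees gives
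\begin{equation}\label{count}
\sum_{j\in I}(r-w_{j})\le\dim\overline{y_{I}(N)}\le\dim M\le h^{0}(E).
\end{equation}

\begin{lem}\label{tail}
Suppose that $\delta_{j}>0$. Then $\delta_{j}\ge s(X)$, and one of the following holds:
\begin{enumerate}[(a)]
\item $w_{j}\le\delta_{j}-1$,
\item $\delta_{j}>s(X)+t(X)$,
\item $\delta_{j}=s(X)+t(X)$, and for a general member the path consists of a non-free curve through $y_{j}$ followed by a free curve through $x_{j}$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a general member.
Some non-contracted component of the tail passes through $x_{j}$, and every such component is free because $x_{j}$ is general.
This gives $\delta_{j}\ge s(X)$.
If the path is empty or all its components are free, then (a) holds by Lemma \ref{sweep}.
Otherwise the path has a non-free component and its last component is free, so (b) or (c) holds.
\end{proof}

The next proposition refines the dimension counts of \cite[\S 2]{LP}, which assume $s(X)+t(X)\ge r+1$ when non-free curves are present.

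\begin{prop}\label{reduction}
Assume that $s(X)+t(X)\ge r$ and $m>(r+1)g$.
If $\vTev^{X}_{g,m,\beta}$ is not enumerative, then there is a dominant family of combs with $\operatorname{rank}E<r$ and $\delta_{j}>0$ for all $1\le j\le m$.
\end{prop}
\begin{proof}
Since $m\ge g+1$, the maps with smooth domain in a general fiber of $\tau$ form a finite reduced scheme \cite[Proposition 14]{LP}.
Thus the maps with singular domain dominate $\Mbar_{g,m}\times X^{m}$.
Stratifying, we find a dominant family of combs with singular domains.
If $\delta_{j}=0$ for some $j\ge 1$, then evaluation at $q_{j}$ is dominant on $M$, so $E$ has rank $r$.
It therefore suffices to show that $E$ cannot have rank $r$.

Suppose that it does.
Let $m'$ be the number of tails, and let $B$ be the set of $j$ for which $y_{j}\colon N\rightarrow X$ is not dominant.
For $j\in B$, the sheaves $E$ and $f^{*}T_{X}$ differ at $q_{j}$.
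Hence $\deg E\le\delta_{0}-|B|$.
Every tail satisfies $\delta_{j}\ge w_{j}$ by Lemma \ref{tail}.
Equality can occur only in case (c), and then $j\in B$.
Therefore
\[\sum_{j=1}^{m}(\delta_{j}-w_{j})+|B|\ge m'.\]
By \eqref{count} and Riemann--Roch,
\[rm-\sum_{j=1}^{m}w_{j}\le\delta_{0}-|B|+r(1-g)+h^{1}(E).\]
Substituting \eqref{degree}, we obtain $m'+u\le h^{1}(E)$.

Lemma \ref{bundle}(1) now gives $m'\le rg$, so at least $g+1$ markings lie on $C$.
The joint evaluation of $M$ at these points is dominant, so its differential at $f$ is surjective.
By Lemma \ref{bundle}(2), $h^{1}(E)=0$.
Hence $m'=u=0$ and the domains are smooth, a contradiction.
\end{proof}

\subsection{$a$-invariants}
Let $Y\subset X$ be a surface, $\tilde{Y}\rightarrow Y$ a resolution, and $L$ the pullback of $-K_{X}$ to $\tilde{Y}$.
We write $a(Y)$ for the least real number $a$ such that $K_{\tilde{Y}}+aL$ is pseudo-effective.
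If $a(Y)>0$, the minimal model theory of surfaces shows that $a(Y)$ is rational and that $\kappa(K_{\tilde{Y}}+a(Y)L)$ is $0$ or $1$.

\begin{thm}\label{highA}
Let $X$ be a smooth Fano threefold.
\begin{enumerate}[(1)]
\item {\rm\cite[Theorem 3.3]{LT}} Only finitely many surfaces $Y\subset X$ have $a(Y)>1$.
\item {\rm\cite[Theorem 4.1]{BLRT}, \cite[Theorem 1.1]{Okamura}} If $a(Y)>1$ and $\kappa(K_{\tilde{Y}}+a(Y)L)=0$, then the normalization of $(Y,-K_{X}|_{Y})$ is $(\PP^{2},\mathcal{O}(1))$, $(\PP^{2},\mathcal{O}(2))$, or $(Q,\mathcal{O}(1))$ for a normal quadric surface $Q\subset\PP^{3}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{special}
Let $Y$ be a surface in a smooth Fano threefold.
If $\kappa(K_{\tilde{Y}}+2L)\le0$, then $Y$ is a cone or a quadric.
If $a(Y)>2$, then $Y$ is a plane.
\end{cor}
\begin{proof}
In both cases $\kappa(K_{\tilde{Y}}+2L)\le0$, so $a=a(Y)\ge2$.
Suppose that $\kappa(K_{\tilde{Y}}+aL)=1$. Then $a>2$.
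On a resolution where the Iitaka fibration is a morphism, its general fiber $F$ satisfies $0=(K_{\tilde{Y}}+aL)\cdot F\ge-2+a$, which is absurd.
Hence Theorem \ref{highA}(2) applies.
The three polarized surfaces listed there have $a=3$, $3/2$ and $2$, respectively, and the claims follow.
\end{proof}

\section{Spaces of maps to complete intersections}
Let $X\subset\PP^{n}$ be a smooth complete intersection of dimension $r$, defined by forms $F_{1},\dots,F_{c}$ of degrees $d_{l}\ge2$.
Put $\iota=n+1-\sum d_{l}$, so that
\[\sum_{l}(d_{l}-1)=r+1-\iota.\]
Let $\hat{X}\subset\CC^{n+1}$ be the affine cone.
The gradients $\nabla F_{1},\dots,\nabla F_{c}$ are linearly independent at each point of $\hat{X}\setminus\{0\}$.

\subsection{Families of lines}
For $y,x\in\CC^{n+1}$ write
\[\nabla F_{l}(y+tx)=\sum_{k=0}^{d_{l}-1}G_{l,k}(y,x)\,t^{k}.\]
Then $G_{l,k}$ is homogeneous of degree $k$ in $x$, and $G_{l,d_{l}-1}(y,x)=\nabla F_{l}(x)$.

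\begin{dfn}
A \emph{relation} for $(y,x)$ is a tuple $b=(b_{l,k})$ of complex numbers with $\sum_{l,k}b_{l,k}G_{l,k}(y,x)=0$.
We write $b_{l}=(b_{l,k})_{k}$, and call $b_{l,d_{l}-1}$ its \emph{top coefficient}.
A relation is \emph{good} if it is nonzero and every nonzero $b_{l}$ has nonzero top coefficient.
\end{dfn}

The following lemma bounds the non-free lines through a general point of the locus they sweep out.
For hypersurfaces, bounds of this kind go back to Beheshti and Riedl \cite{BR}; see also Yu's proof of the de Jong--Debarre conjecture \cite{Yu}.

\begin{lem}\label{good}
Fix $z\in\CC^{n+1}$.
Let $P_{z}$ be the set of pairs $(x,b)$ such that $x\in\hat{X}\setminus\{0\}$ and $b$ is a good relation for $(z,x)$.
Then $\dim P_{z}\le r+2-\iota$.
\end{lem}
\begin{proof}
The constructible set $P_{z}$ is invariant under the $\CC^{*}$-action
\[(x,b_{l,k})\mapsto(\lambda x,\lambda^{-k}b_{l,k}).\]
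Let $P'\subset P_{z}$ be the subset where a chosen coordinate of $x$ equals $1$.
It suffices to show that $\dim P'\le r+1-\iota$.
For this, we show that the map $P'\rightarrow\CC^{r+1-\iota}$ recording the non-top coefficients has finite fibers.

Suppose that a fiber contains an irreducible curve, and let $\Gamma$ be its smooth projective model.
We regard $x$ and $b$ as rational functions on $\Gamma$, the non-top coefficients being constant.
The relation reads
\begin{equation}\label{relation}
\sum_{l}b_{l,d_{l}-1}\nabla F_{l}(x)=-\sum_{l}\sum_{k\le d_{l}-2}b_{l,k}G_{l,k}(z,x).
\end{equation}
As the gradients are independent, $x$ determines the top coefficients.
Hence $x$ is not constant on $\Gamma$.
Among the $l$ with $b_{l}\not\equiv0$, choose $l_{0}$ with $D=d_{l_{0}}$ maximal.
Since $b$ is good, the function $\psi=b_{l_{0},D-1}$ is not identically zero.

Let $p\in\Gamma$, let $\theta$ be a local parameter at $p$, and let $\nu$ be the largest pole order at $p$ of a coordinate of $x$.
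One coordinate equals $1$, so $\nu\ge0$.
The vector $x'=\theta^{\nu}x$ is regular at $p$, and $x'(p)\in\hat{X}\setminus\{0\}$.
The left side of \eqref{relation} is
\[\sum_{l}b_{l,d_{l}-1}\,\theta^{-\nu(d_{l}-1)}\,\nabla F_{l}(x'),\]
and the right side has a pole of order at most $\nu(D-2)$.
The vectors $\nabla F_{l}(x'(p))$ are independent.
So each coefficient in this sum has a pole of order at most $\nu(D-2)$.
For $l=l_{0}$ this says that $\operatorname{ord}_{p}\psi\ge\nu$.

Thus $\psi$ is regular on $\Gamma$ and vanishes at the poles of $x$.
Since $x$ has a pole, $\psi\equiv0$, a contradiction.
\end{proof}

Let
\[\mathcal{L}=\{(y,x)\in\CC^{n+1}\times\CC^{n+1}\mid F_{l}(y+tx)=0\text{ for all }l\text{ and }t\}\subset\hat{X}\times\hat{X}.\]

\begin{prop}\label{twofibers}
Let $J\subset\mathcal{L}$ be an irreducible subvariety.
Let $\phi_{1},\phi_{2}$ be the dimensions of the general fibers of the two projections of $J$ onto their images in $\hat{X}$.
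Then
\[\phi_{1}+\phi_{2}\le\max\{2\iota,\ r+2\}.\]
\end{prop}
\begin{proof}
If $x=0$ on $J$, then $\phi_{1}+\phi_{2}=\dim J\le r+1$.
Otherwise, shrinking $J$, we may assume that $J$ is smooth, that $x\neq0$ on $J$, that both projections have constant rank, and that the space of relations has constant dimension $h$.
At a point $(y,x)\in J$, the subspace
\[\Lambda=\{v\in\CC^{n+1}\mid G_{l,k}(y,x)\cdot v=0\text{ for all }l,k\}\]
has dimension $n+1-(\sum d_{l}-h)=\iota+h$.
A tangent vector $(v,v')$ to $J$ satisfies $\nabla F_{l}(y+tx)\cdot(v+tv')=0$ identically in $t$.
Hence
\[\Lambda_{1}=\{v\mid(0,v)\in T_{(y,x)}J\},\qquad\Lambda_{2}=\{v\mid(v,0)\in T_{(y,x)}J\}\]
are subspaces of $\Lambda$, of dimensions $\phi_{1}$ and $\phi_{2}$.
If $h=0$, this gives $\phi_{1}+\phi_{2}\le2\iota$.

Suppose that $h>0$.
For $\lambda\in\CC$, define $\pi_{\lambda}\colon J\rightarrow\CC^{n+1}$ by $\pi_{\lambda}(y,x)=y+\lambda x$.
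For each $v\in\Lambda_{1}\cap\Lambda_{2}$, the vector $(-\lambda v,v)$ is tangent to $J$ and is killed by $d\pi_{\lambda}$.
By generic smoothness, the general fiber of $\pi_{\lambda}$ has dimension at least
\[\phi_{1}+\phi_{2}-(\iota+h).\]
Let $R\rightarrow J$ be the total space of the rank $h$ bundle of relations.
Then the general fiber of the composite $R\rightarrow J\xrightarrow{\pi_{\lambda}}\CC^{n+1}$ has dimension at least $\phi_{1}+\phi_{2}-\iota$.

We now choose $\lambda$.
View $b_{l}$ as the linear functional $t^{k}\mapsto b_{l,k}$ on polynomials of degree at most $d_{l}-1$.
The invertible substitution
\[b'_{l,k}=b_{l}\big((t-\lambda)^{k}\big)\]
turns relations $b$ for $(y,x)$ into relations $b'$ for $(y+\lambda x,x)$.
If $b_{l}\neq0$, then the top coefficient of $b'_{l}$ is a nonzero polynomial in $\lambda$.
Let $S$ be the nonempty set of $l$ such that $b_{l}\not\equiv0$ on $R$.
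Since $R$ is irreducible, for general $\lambda$ there is a dense open subset $R^{\circ}\subset R$ on which $b'_{l,d_{l}-1}\neq0$ for all $l\in S$.
On $R^{\circ}$ the relation $b'$ is good.
So the fiber of $R^{\circ}$ over $z$ injects into $P_{z}$ by $(y,x,b)\mapsto(x,b')$.
Lemma \ref{good} gives $\phi_{1}+\phi_{2}-\iota\le r+2-\iota$.
\end{proof}

\subsection{Degeneration to chains of lines}
Let $\Hom_{e}(C,X)$ be the space of morphisms $f$ with $\deg f^{*}\mathcal{O}(1)=e$.
For other work on these spaces when $X$ has low degree, see \cite{BV} and \cite{Mishra}.
The weights below are modeled on the standard degeneration of a rational normal curve to a chain of lines.

\begin{prop}\label{Hom}
Let $C$ be any smooth projective curve of genus $g$, and put $\mu=\max\{\iota,\frac{r}{2}+1\}$.
Then for all $e\ge0$,
\[\dim\Hom_{e}(C,X)\le\mu e+r+g.\]
\end{prop}
\begin{proof}
We may assume that $e\ge1$.
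Consider the variety of chains
\[\mathcal{Z}=\{(z_{0},\dots,z_{e})\mid(z_{\alpha},z_{\alpha+1})\in\mathcal{L}\text{ for }0\le\alpha<e\}.\]
Let $Z$ be an irreducible component.
Let $\phi_{1}^{\alpha},\phi_{2}^{\alpha}$ be the two fiber dimensions for the closure of the image of $Z$ under $(z_{\alpha},z_{\alpha+1})$.
Counting parameters starting from $z_{0}$, and then starting from $z_{e}$, we get
\[\dim Z\le r+1+\sum_{\alpha}\phi_{1}^{\alpha},\qquad\dim Z\le r+1+\sum_{\alpha}\phi_{2}^{\alpha}.\]
Averaging and applying Proposition \ref{twofibers} gives $\dim\mathcal{Z}\le\mu e+r+1$.

For a line bundle $A$ of degree $e$ on $C$, let
\[Q_{A}=\{f\in H^{0}(C,A)^{n+1}\mid F_{l}(f)=0\text{ for all }l\}.\]
The morphisms with $f^{*}\mathcal{O}(1)\cong A$ form an open subset of $\PP(Q_{A})$, and $A$ varies in a space of dimension $g$.
So it suffices to prove that $\dim Q_{A}\le\dim\mathcal{Z}$.

Choose a local parameter $t$ at a point of $C$, and a trivialization of $A$ near that point.
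Then $H^{0}(C,A)$ has a basis
\[\sigma_{\alpha}=t^{\alpha}+(\text{higher order terms}),\]
indexed by a subset of $\{0,\dots,e\}$.
Write $f=\sum z_{\alpha}\sigma_{\alpha}$ with $z_{\alpha}\in\CC^{n+1}$, and set $z_{\alpha}=0$ for the missing indices.
Fix an integer $K>e^{2}\max d_{l}$, and give the coordinates of $z_{\alpha}$ the weight $K(\alpha+1)-\alpha^{2}$.

Fix $l$, put $d=d_{l}$, and take $0\le\alpha<e$ and $0\le k\le d$.
The coefficient $\Phi$ of $t^{\alpha d+k}$ in $F_{l}(f)$ vanishes on $Q_{A}$.
Each monomial of $\Phi$ is a product of coordinates of $z_{\alpha_{1}},\dots,z_{\alpha_{d}}$ with $\sum\alpha_{i}\le\alpha d+k$, and it has weight
\[K\Big(d+\sum\alpha_{i}\Big)-\sum\alpha_{i}^{2}.\]
We have $0\le\sum\alpha_{i}^{2}<K$.
So the largest possible weight occurs exactly when $\sum\alpha_{i}=\alpha d+k$ and all $\alpha_{i}$ lie in $\{\alpha,\alpha+1\}$.
The terms of $\Phi$ of this kind add up to the coefficient of $t^{k}$ in $F_{l}(z_{\alpha}+tz_{\alpha+1})$.
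This coefficient is therefore either zero or the initial form of $\Phi$.

It follows that the zero set of the initial ideal of $Q_{A}$ is contained in $\mathcal{Z}$.
Passing to the initial ideal preserves the dimension \cite[\S 15.8]{Eisenbud}, which finishes the proof.
\end{proof}

\section{Tevelev degrees of complete intersections}
\subsection{Enumerativity}
We keep the notation of Section 3, with $r\ge 3$, and prove the first main theorem.

\begin{MainA}
If $2\iota>r$, then $\vTev^{X}_{g,m,\beta}$ is enumerative whenever $m>2(r+2)g$.
If $2\iota\ge r$, then $\vTev^{X}_{0,m,\beta}$ is enumerative for every $m\ge3$.
\end{MainA}
\begin{proof}
Suppose that the invariant is not enumerative.
All degrees are divisible by $\iota$, so $s(X)+t(X)\ge2\iota\ge r$.
Proposition \ref{reduction} gives a dominant family of combs in which every marking lies on a tail.
Let $m_{1}$ be the number of tails of degree $\iota$, and put $m_{2}=m-m_{1}$.
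The other tails have degree at least $2\iota$, so \eqref{degree} gives
\begin{equation}\label{budget}
\delta_{0}\le(r-\iota)m_{1}-(2\iota-r)m_{2}+r(g-1).
\end{equation}
A tail of degree $\iota$ has $w_{j}\le\iota-1$ by Lemma \ref{tail}.
Hence \eqref{count} and Proposition \ref{Hom} give
\begin{equation}\label{need}
(r-\iota+1)m_{1}\le\dim M\le\frac{\mu}{\iota}\,\delta_{0}+r+g.
\end{equation}

Suppose that $2\iota>r$.
Then $\mu\le\iota+\frac12$, and \eqref{budget} shows that $\delta_{0}/(2\iota)\le m_{1}/2+g$.
Therefore
\[\frac{\mu}{\iota}\,\delta_{0}\le\delta_{0}+\frac{\delta_{0}}{2\iota}\le(r-\iota)m_{1}-m_{2}+r(g-1)+\frac{m_{1}}{2}+g.\]
Together with \eqref{need}, this yields $m_{1}/2+m_{2}\le(r+2)g$.
Thus $m\le2(r+2)g$, a contradiction.

It remains to treat $2\iota=r$ and $g=0$.
Here $\mu=\iota+1$, and \eqref{budget} reads $\delta_{0}\le\iota(m_{1}-2)$.
Then \eqref{need} gives
\[(\iota+1)m_{1}\le(\iota+1)(m_{1}-2)+2\iota=(\iota+1)m_{1}-2,\]
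which is impossible.
\end{proof}

\subsection{Sharpness}
The next lemma is a version of the constructions in \cite[\S 3]{BLLRST}.

\begin{lem}\label{construction}
Let $X$ be a smooth Fano variety of dimension $r$ and index $\iota$.
Let $\nu\colon Z\rightarrow X$ be a finite morphism from a smooth projective variety, with $\nu(Z)\neq X$, and let $\gamma\in H_{2}(Z,\mathbb{Z})$.
Assume that $m\ge1$ and that
\begin{enumerate}[(i)]
\item every point of $\nu(Z)$ lies on a rational curve of degree $\iota$,
\item a general point of $X$ is joined to $\nu(Z)$ by a chain of rational curves of total degree at most $\delta$,
\item $\Mbar_{g,m}(Z,\gamma)\rightarrow\Mbar_{g,m}\times Z^{m}$ is surjective,
\item $r(m+g-1)$ is divisible by $\iota$ and is at least $-K_{X}\cdot\nu_{*}\gamma+\delta m$.
\end{enumerate}
Then $\vTev^{X}_{g,m,\beta}$ is not enumerative for some $\beta$ satisfying \eqref{balance}.
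\end{lem}
\begin{proof}
Take a general pointed curve and general points $x_{j}$.
Join each $x_{j}$ to a point $\nu(z_{j})$ by a chain as in (ii).
Choose a stable map to $Z$ through the $z_{j}$ as in (iii), compose it with $\nu$, attach the chains at its markings, and move the markings to the $x_{j}$.
By (i) and (iv), we can attach unmarked curves of degree $\iota$ until the total degree is $r(m+g-1)$.
The result is a stable map with singular domain over the chosen point of $\Mbar_{g,m}\times X^{m}$.
Only finitely many effective classes have this degree, so for one of them the maps with singular domain dominate.
\end{proof}

\begin{prop}\label{sharp}
Fix a type $(d_{1},\dots,d_{c})$ of Fano complete intersections of dimension $r\ge3$ and index $\iota$.
Suppose that either $c<\iota$ and $\delta=2\iota$, or $c=\iota=1$ and $\delta=3$.
There is a smooth complete intersection of this type for which asymptotic enumerativity fails in every genus $g\ge1$ if $\delta\le r$, and also in genus $0$ if $\delta<r$.
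\end{prop}
\begin{proof}
Let $T_{0},\dots,T_{n}$ be homogeneous coordinates, and put
\[F_{l}=T_{0}^{d_{l}-1}T_{l}+H_{l}(T_{1},\dots,T_{n})\]
with $H_{l}$ general of degree $d_{l}$.
The resulting $X$ is visibly smooth at $v=(1:0:\dots:0)$, and it is smooth elsewhere by Bertini's theorem.
The linear section $Y=X\cap\{T_{1}=\dots=T_{c}=0\}$ is a union of straight lines through $v$.

If $c<\iota$, the straight lines in $X$ through any point sweep out a projective variety of dimension at least $\iota-1\ge c$, so one of them meets $Y$.
If $c=\iota=1$, then $X$ is covered by conics (see \cite[Example 3.2]{BLLRST}), and these meet the hyperplane section $Y$.
In both cases a general point is joined to $v$ by a chain of degree at most $\delta$.
Apply Lemma \ref{construction} with $Z=\{v\}$ and any $m\ge r$ such that $\iota$ divides $m+g-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hypersurface}]
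Here $r=n-1$ and $2\iota-r=n+3-2d$.
The first two cases follow from Theorem \ref{CI}, and the third is Example \ref{quartic} below.
In all other cases Proposition \ref{sharp} gives a counterexample, with $\delta=2\iota$ if $d<n$ and $\delta=3$ if $d=n$.
\end{proof}

\section{Tevelev degrees of Fano threefolds}
Let $X$ be a smooth Fano threefold, so that $s(X)+t(X)\ge3$.
Lines and conics are again curves of anticanonical degree $1$ and $2$.

\subsection{Spines in a surface}
Suppose that $m>4g$ and that $\vTev^{X}_{g,m,\beta}$ is not enumerative.
Take a family $N$ as in Proposition \ref{reduction}, so that $\operatorname{rank}E\le2$ and all $\delta_{j}\ge2$ for $j\ge1$.
Let $m_{2}$, $m_{3}$, $m_{4}$ be the numbers of tails of degree $2$, $3$, and at least $4$.
By \eqref{degree},
\begin{equation}\label{budget3}
0\le\delta_{0}\le m_{2}-m_{4}+3(g-1).
\end{equation}
Let $I=\{j\ge 1\mid\delta_{j}=2\}$.
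For $j\in I$, the image of the $j$-th tail is a conic through $x_{j}$ and $y_{j}$, and $w_{j}\le1$ by Lemma \ref{tail}.
Hence \eqref{count} gives
\begin{equation}\label{need3}
2m_{2}\le\dim\overline{y_{I}(N)}\le h^{0}(E).
\end{equation}
Let $Y\subset X$ be the closure of the image of $M\times C$.

\begin{lem}\label{surface}
Suppose that $m_{2}>5g$.
Then $Y$ is a surface reached by conics, $y_{I}\colon N\rightarrow Y^{m_{2}}$ is dominant, and $a(Y)>1$.
A general spine lifts to a map $\tilde{f}\colon C\rightarrow\tilde{Y}$, and $\Gamma=\tilde{f}_{*}C$ is a nef class with
\[(K_{\tilde{Y}}+2L)\cdot\Gamma\le6g-4.\]
\end{lem}
\begin{proof}
Suppose that $Y=X$.
Then $E$ and $df(T_{C})$ generically span $f^{*}T_{X}$.
So $E$ has rank $2$ and $E\oplus T_{C}\rightarrow f^{*}T_{X}$ is injective, whence $\deg E\le\delta_{0}+2g-2$.
By Lemma \ref{bundle}(1), \eqref{budget3} and \eqref{need3},
\[2m_{2}\le\delta_{0}+2g\le m_{2}+5g-3,\]
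contrary to the assumption.

Hence $\dim Y\le2$.
By \eqref{need3}, $Y$ is a surface and $y_{I}$ dominates $Y^{m_{2}}$.
Any tail indexed by $I$ shows that $Y$ is reached by conics.
General spines pass through general points of $Y$, so they lift to $\tilde{Y}$ and $\Gamma$ is nef.
Evaluation at the $q_{j}$, $j\in I$, maps the family of lifts dominantly to $\tilde{Y}^{m_{2}}$.
Thus $\tilde{f}^{*}T_{\tilde{Y}}$ is generically globally generated and has at least $2m_{2}$ independent sections.
Lemma \ref{bundle}(1) and \eqref{budget3} give
\[K_{\tilde{Y}}\cdot\Gamma\le2-2m_{2},\qquad L\cdot\Gamma=\delta_{0}\le m_{2}+3g-3.\]
The stated inequality follows.
Also $(K_{\tilde{Y}}+L)\cdot\Gamma\le3g-1-m_{2}<0$, so $a(Y)>1$.
\end{proof}

\begin{lem}\label{cone}
If a tail of degree $3$ has $w_{j}=3$, then $X$ contains a cone reached by conics.
\end{lem}
\begin{proof}
We are in case (c) of Lemma \ref{tail}.
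So the path consists of a line through $y_{j}$ and a free conic through $x_{j}$, meeting at a point $z$.
Let $v$ be a general value of $y_{j}$.
Since $w_{j}=3$, some component $N'$ of $y_{j}^{-1}(v)$ dominates $X$ under $x_{j}$.
By Lemma \ref{sweep}, the closure $S$ of $z(N')$ has dimension at least $2$.
It lies in the union of the lines through $v$, which is a proper closed subset of $X$ because lines are not free.
Thus $S$ is a two-dimensional component of this union, and hence a cone.
It is reached by conics by construction.
\end{proof}

\subsection{Asymptotic enumerativity for threefolds}
We can now prove the last main theorem.

\begin{MainC}
Let $X$ be a smooth Fano threefold.
\begin{enumerate}[(1)]
\item If no plane in $X$ is reached by conics, then $\vTev^{X}_{0,m,\beta}$ is enumerative for every $m\ge3$. Otherwise asymptotic enumerativity fails in genus $0$.
\item For $g\ge1$, asymptotic enumerativity holds in genus $g$ if and only if no cone and no quadric in $X$ is reached by conics.
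\end{enumerate}
\end{MainC}
\begin{proof}
Suppose that some $\vTev^{X}_{0,m,\beta}$ is not enumerative.
Then $m_{2}\ge3$ by \eqref{budget3}.
Lemma \ref{surface} gives a surface $Y$ reached by conics and a nef class $\Gamma$ with $(K_{\tilde{Y}}+2L)\cdot\Gamma<0$.
So $a(Y)>2$, and $Y$ is a plane by Corollary \ref{special}.

Next let $g\ge1$, and assume that no cone and no quadric is reached by conics.
Suppose that $m>4g$ and that $\vTev^{X}_{g,m,\beta}$ is not enumerative.
We bound $m$ in terms of $X$ and $g$, beginning with $m_{2}$.

If $m_{2}>5g$, take $Y$ as in Lemma \ref{surface}.
It belongs to a finite set of surfaces by Theorem \ref{highA}(1), and $\kappa(K_{\tilde{Y}}+2L)\ge1$ by Corollary \ref{special}.
So there is an integer $k>0$, depending only on $X$, such that $k(K_{\tilde{Y}}+2L)$ has two independent sections.
Their ratio $\rho$ is a non-constant rational function on $\tilde{Y}$.
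For a general spine, $\rho\circ\tilde{f}$ is a rational function on $C$ of degree at most $D=k(6g-4)$.
Such a function is determined up to a scalar by its zeros and poles, so it depends on at most $2D+1$ parameters.
On the other hand, its values at the $q_{j}$, $j\in I$, form a general point of $\CC^{m_{2}}$, because $y_{I}$ dominates $Y^{m_{2}}$.
Hence in all cases
\[m_{2}\le\max\{5g,\ 2D+1\}.\]

By \eqref{budget3}, $m_{4}$ and $\delta_{0}$ are bounded as well.
Embedding $X$ in a projective space by a multiple of $-K_{X}$, we see that $\dim M$ is then bounded in terms of $X$ and $g$.
By Lemma \ref{cone}, every tail of degree $3$ has $w_{j}\le2$, so $m_{3}\le\dim M$ by \eqref{count}.
Thus $m=m_{2}+m_{3}+m_{4}$ is bounded.

For the converse statements, let $Y$ be a cone or a quadric that is reached by conics.
Every point of $Y$ lies on a line, so $X$ has index $1$.
We apply Lemma \ref{construction}.
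Its condition (iii) holds when $Z$ is a point, and also whenever $\vTev^{Z}_{g,m,\gamma}\neq0$, since $\tau$ is proper.
\begin{enumerate}[(a)]
\item Let $Y$ be a cone and $g\ge1$.
Take $Z$ to be its vertex and $\delta=3$.
Then (iv) holds for every $m$.
\item Let $Y$ be a quadric and $g\ge1$.
Take $Z=\PP^{1}\times\PP^{1}$, $\gamma=(k,k)$, $m=2k+1-g$ and $\delta=2$.
Then $\vTev^{Z}_{g,m,\gamma}=4^{g}$ by \cite[Example 2.4]{BP}, and
\[2k+2m=3m+g-1\le3(m+g-1).\]
\item Let $Y$ be a plane and $g=0$.
Take $Z=\PP^{2}$, $\gamma$ equal to $2k$ times the class of a line, $m=3k+1$ and $\delta=2$.
Then $\vTev^{Z}_{0,m,\gamma}=1$ by \cite[Example 2.2]{BP}, and $2k+2m\le3(m-1)$ for $k\ge2$.
\end{enumerate}
In each case $m$ can be taken arbitrarily large, so asymptotic enumerativity fails.
\end{proof}

\begin{ex}\label{quartic}
Let $X\subset\PP^{4}$ be a smooth quartic threefold.
Every surface in $X$ has degree divisible by $4$, so $X$ contains no plane and no quadric.
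Hence all its genus $0$ Tevelev degrees are enumerative.
Moreover, $X$ is covered by conics and every surface in $X$ is ample.
So for $g\ge1$, asymptotic enumerativity holds if and only if each point of $X$ lies on only finitely many lines.
\end{ex}

\end{document}
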